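\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}

\title{Elementary Bounds on the Number of Planar Orientations\\ with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-orientation of a planar map is an orientation in which every vertex $v$ has out-degree $\alpha(v)$. Felsner and Zickfeld showed that the maximum number of $\alpha$-orientations of a planar map with $n$ vertices lies between $2.598^n$ and $3.73^n$ for large $n$. Their upper bound uses the Four Color Theorem, and their lower bound uses Baxter's solution of the ice model on the triangular lattice. We give a one-page proof, from Euler's formula and the binomial theorem, of the stronger bounds $3^{n-3}/n$ and $3.47^n$. Further short arguments lower the general bound to $3.34^n$, the bound for Schnyder woods on 3-connected maps from $8^n$ to $6^n$, and the bound for bipolar orientations from $3.97^n$ to $3.67^n$.

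\medskip
\noindent\texttt{AMS Math Subject Classification: 05A16, 05C20, 05C30}
\end{abstract}

\section{Introduction}

By a \emph{planar map} we mean a simple graph drawn in the plane without crossings. Given a function $\alpha:V\to\NN$ on its vertices, an \emph{$\alpha$-orientation} directs the edges so that exactly $\alpha(v)$ of them leave each vertex $v$. Eulerian orientations are the case $\alpha(v)=d(v)/2$. Spanning trees, Schnyder woods and bipolar orientations correspond to $\alpha$-orientations of auxiliary maps, see~\cite{felsner,fmr}.

Felsner and Zickfeld~\cite{fz} asked how many $\alpha$-orientations a single map with $n$ vertices can have. Their general result \cite[Corollary~1 and Theorem~2]{fz} says that there are never more than $3.73^n$, and that some maps have $2.598^n$ Eulerian orientations. For the upper bound they take an independent set of size $n/4$ from the Four Color Theorem and fit a spanning forest to it. A separate lemma accounts for the vertices of degree~2. For the lower bound they make the triangular torus grid planar and apply Baxter's computation~\cite{baxter} of its growth rate $3\sqrt3/2$.

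The purpose of this paper is a simpler proof of this result. For the upper bound we delete one vertex of degree at most~5 at a time. For the lower bound we count the Eulerian orientations of a double wheel. Both constants improve in the process.

Vertex elimination has been used to count orientations before. The closest work we know is by Bartzos, Emiris and Vidunas~\cite{bev}. They bound the number of orientations with constant out-degree, in graphs that need not be planar, by eliminating vertices and paths while keeping the graph connected. For out-degrees 2 and 3 they obtain $O(1.89^n)$ and $O(3.42^n)$. See~\cite{bet} for refinements and~\cite{bs} for Eulerian orientations of 4-regular graphs. Our induction is of the same kind. In the planar case it works for arbitrary $\alpha$, and a single type of step is enough.

The table lists the bases of the exponential bounds. The first two rows are the main result. The other rows are supplements, for which we claim only the comparison with~\cite{fz}. The lower bounds of~\cite{fz} for these special structures are not reproved here.

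\begin{center}
\begin{tabular}{|l||c|c|}
\hline
\textbf{Bound} & \textbf{In \cite{fz}} & \textbf{Here}\\\hline
$\alpha$-orientations and Eulerian orientations, lower & 2.598 & $3-o(1)$\\\hline
$\alpha$-orientations and Eulerian orientations, upper & 3.73 & 3.47, refined to 3.34\\\hline\hline
Schnyder woods on triangulations, upper & 3.56 & 3.34\\\hline
Schnyder woods on 3-connected maps, upper & 8 & 6\\\hline
bipolar orientations, upper & 3.97 & 3.67\\\hline
2-orientations of quadrangulations, upper & 1.91 & 1.62\\\hline
\end{tabular}
\end{center}

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the whole proof of the main result, Theorem~\ref{thm:main}, and depend on nothing else in the paper. Section~\ref{sec:forests} refines the upper bound. Section~\ref{sec:sw} applies the refinement to Schnyder woods, and Section~\ref{sec:bip} adapts the induction to bipolar orientations and 2-orientations. Section~\ref{sec:end} closes with an open question.

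\section{Counting $\alpha$-Orientations}

We write $n$ and $m$ for the numbers of vertices and edges of a planar map $M$, and $d(\cdot)$ for the degree of a vertex or face. Let $r_\alpha(M)$ be the number of $\alpha$-orientations of $M$, and let
\[
r(M)=\max_\alpha r_\alpha(M).
\]
The only consequence of planarity needed for the upper bound is that a planar graph with $b\ge3$ vertices has at most $3b-6$ edges.

\subsection{An Upper Bound by Deleting Vertices}\label{sec:upper}

\begin{lemma}\label{lem:vertex}
Every connected planar map $M$ with $n\ge2$ has a vertex $v$ of degree at most $5$ such that $M-v$ is connected.
\end{lemma}

\begin{proof}
Take a block $B$ that contains at most one cut vertex of $M$, and let $b\ge2$ be its number of vertices. At least $b-1$ vertices of $B$ are not cut vertices, and these have all their edges in $B$. If each of them had degree at least~6, then $b\ge7$ and $B$ would have at least $3(b-1)>3b-6$ edges.
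\end{proof}

\begin{proposition}\label{prop:upper}
Every connected planar map satisfies $r(M)\le(2/3)^{n-1}\,3^{m/2}$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ both sides equal~1. For $n\ge2$ let $v$ be the vertex from Lemma~\ref{lem:vertex}, and let $d\in\{1,\dots,5\}$ be its degree. For any $\alpha$, the edges at $v$ can be directed in $\binom{d}{\alpha(v)}\le\binom{d}{\lfloor d/2\rfloor}$ ways. Each choice fixes the out-degrees that the other vertices must have in $M-v$, so it has at most $r(M-v)$ extensions. Now compare:
\[
\begin{array}{c|ccccc}
d&1&2&3&4&5\\\hline
\binom{d}{\lfloor d/2\rfloor}&1&2&3&6&10\\[2pt]
\frac23\cdot3^{d/2}&2/\sqrt3&2&2\sqrt3&6&6\sqrt3
\end{array}
\]
In each column the last entry is at least the middle one. Since $M-v$ is connected and has $m-d$ edges,
\[
r(M)\le \tfrac23\,3^{d/2}\cdot r(M-v)\le\tfrac23\,3^{d/2}\cdot\left(\tfrac23\right)^{n-2}3^{(m-d)/2}
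=\left(\tfrac23\right)^{n-1}3^{m/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:upper}
Every planar map satisfies $r(M)\le(2\sqrt3)^n<3.47^n$.
\end{corollary}

\begin{proof}
For connected $M$ insert $m\le3(n-1)$ into Proposition~\ref{prop:upper} to get $r(M)\le(2\sqrt3)^{n-1}$. In general, multiply over the components.
\end{proof}

\subsection{A Lower Bound Using Double Wheels}\label{sec:lower}

The \emph{double wheel} $W_k$ consists of a cycle of length $k$, the \emph{rim}, and two \emph{hubs} $p$ and $q$, one inside the rim and one outside. Each hub is joined by a \emph{spoke} to every rim vertex. This is a planar map with $k+2$ vertices.

\begin{proposition}\label{prop:lower}
For even $k\ge4$, the double wheel $W_k$ has at least $3^k/(k+1)$ Eulerian orientations.
\end{proposition}

\begin{proof}
Orient the rim first. Call a rim vertex \emph{straight} if one of its rim edges enters it and the other leaves it. The remaining rim vertices are alternately sources and sinks of the rim. Since $k$ is even, every set of rim vertices of even size $s$ is the set of straight vertices for exactly two orientations of the rim.

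Direct both spokes into each source and both spokes out of each sink. Choose $s/2$ of the straight vertices $v$ and direct their spokes $p\to v\to q$. At the other $s/2$ direct them $q\to v\to p$. Every rim vertex is now balanced. So are the hubs, because there are as many sources as sinks. As $\binom{s}{s/2}\ge 2^s/(s+1)$, the number of orientations obtained is
\[
2\sum_{s\text{ even}}\binom ks\binom{s}{s/2}
\;\ge\;\frac{2}{k+1}\sum_{s\text{ even}}\binom ks2^s
\;=\;\frac{3^k+1}{k+1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal M_n$ be the set of planar maps with $n$ vertices, and let $\mathcal E(M)$ be the set of Eulerian orientations of $M$. For all $n\ge6$,
\[
\frac{3^{n-3}}{n}\;\le\;\max_{M\in\mathcal M_n}|\mathcal E(M)|\;\le\;\max_{M\in\mathcal M_n}\max_\alpha\, r_\alpha(M)\;\le\;(2\sqrt3)^n .
\]
In particular, both maxima lie between $(3\sqrt3/2)^n>2.598^n$ and $3.73^n$ for large $n$.
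\end{theorem}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. For the lower bound apply Proposition~\ref{prop:lower} to $W_{n-2}$ if $n$ is even. If $n$ is odd, take $W_{n-3}$ and subdivide one edge, which does not change the number of Eulerian orientations. The last sentence follows from $3\sqrt3/2<3$ and $2\sqrt3<3.73$.
\end{proof}

\noindent\textbf{Remark.} The growth rate 3 for double wheels can also be read off from Schrijver's inequality $|\mathcal E(M)|\ge\prod_v2^{-d(v)/2}\binom{d(v)}{d(v)/2}$ for graphs with even degrees~\cite{schrijver}. The direct count makes that result unnecessary.

\subsection{A Refinement Using Three Forests}\label{sec:forests}

One classical theorem buys a better constant. Nash-Williams~\cite{nw} proved that the edges of a graph can be partitioned into $k$ forests if every subgraph with $b\ge1$ vertices has at most $k(b-1)$ edges. For planar maps this applies with $k=3$. We combine it with the familiar device of viewing orientations as monomials of a graph polynomial, as in Alon and Tarsi~\cite{at}.

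\begin{proposition}\label{prop:forests}
Let $\lambda=(10/3)^{1/3}$. Every planar map satisfies $r(M)\le\lambda^m\le(10/3)^{n-1}$.
\end{proposition}

\begin{proof}
Let $x_v$, $v\in V$, be independent uniformly random cube roots of unity. Expanding $\prod_{uv\in E}(x_u+x_v)$ gives one monomial for each orientation, and the exponents are its out-degrees. Hence
\[
\EE\Big[\prod_{v\in V}x_v^{-\alpha(v)}\prod_{uv\in E}(x_u+x_v)\Big]
\]
counts the orientations whose out-degrees are congruent to $\alpha$ modulo~3. This number is at least $r_\alpha(M)$.

Partition $E$ into forests $E_1,E_2,E_3$, and let $N_i$ count the edges $uv\in E_i$ with $x_u=x_v$. Along a forest these events are independent and have probability $1/3$ each, so $\EE[8^{N_i}]=(\frac83+\frac23)^{|E_i|}$. Moreover, $|x_u+x_v|$ equals 2 if $x_u=x_v$ and 1 otherwise. The triangle inequality and H\"older's inequality give
\[
r_\alpha(M)\le\EE\big[2^{N_1}2^{N_2}2^{N_3}\big]\le\prod_{i=1}^3\EE\big[8^{N_i}\big]^{1/3}=(10/3)^{m/3}.\qedhere
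\]
\end{proof}

\section{Counting Schnyder Woods}\label{sec:sw}

Let $M$ be a 3-connected planar map with three special vertices $a_1,a_2,a_3$ on the outer face. All we need to know about Schnyder woods is their encoding on the \emph{completion} of $M$. This graph has a node for every vertex, edge and bounded face of $M$. An edge node is adjacent to the two ends of the edge and to the bounded faces containing it. There are seven more nodes $b_1,b_2,b_3,c_1,c_2,c_3,v_\infty$. For $\{i,j,k\}=\{1,2,3\}$, the node $c_i$ is joined to $a_i,b_j,b_k,v_\infty$. The node $b_i$ is joined to $v_\infty$ and to the edges of the outer path from $a_j$ to $a_k$ that avoids $a_i$.

Felsner~\cite{felsner} proved that the Schnyder woods of $M$ are in bijection with the orientations of the completion that have out-degree 3 at vertices, faces and the $b_i$, out-degree 1 at edges and the $c_i$, and out-degree 0 at $v_\infty$.

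\begin{theorem}
A 3-connected planar map has at most $(4\lambda)^n<6^n$ Schnyder woods. A triangulation has at most $(10/3)^{n-3}$.
\end{theorem}

\begin{proof}
In an orientation as above, each $c_i$ points to $v_\infty$. So $b_i$ points to $v_\infty,c_j,c_k$, and every outer edge points to its $b_i$. The orientation is therefore determined by \emph{assigning} each inner edge to the one vertex or bounded face to which it points. A vertex or face of degree $d$ in the completion receives exactly $d-3$ edges. They can be selected in at most $\binom d3\le4^{d-3}$ ways.

Let $h$ be the length of the outer cycle. There are $m-n+1$ bounded faces. Thus the vertices together receive $s=2m+3-3n$ edges, and the faces together receive $t=2m-h-3(m-n+1)$ edges. In particular $s+2t=3n-2h-3\le3n$.

Select the edges assigned to faces first, in at most $4^t$ ways. Assigning the other $s$ inner edges amounts to orienting a subgraph of $M$ with prescribed in-degrees, and hence with prescribed out-degrees. By Proposition~\ref{prop:forests} there are at most $4^t\lambda^s$ Schnyder woods. For a triangulation $t=0$ and $s=3n-9$, which proves the second claim.

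Starting with the vertices instead gives the bound $4^s\lambda^t$, since the dual of a 3-connected map is simple. Put $u=\min(s,t)$. Then $2u+\max(s,t)\le s+2t\le3n$, and so $u\le n$. As $1<\lambda<3/2$, the smaller of the two bounds is at most
\[
4^u\lambda^{3n-2u}=\lambda^{3n}(4/\lambda^2)^u\le(4\lambda)^n<6^n.\qedhere
\]
\end{proof}

\section{Counting Bipolar Orientations and 2-Orientations}\label{sec:bip}

A \emph{bipolar orientation} is an acyclic orientation with a given vertex $s$ as its only source and a given vertex $t$ as its only sink. In a planar map the two poles lie on the outer face. We may assume that they are adjacent, since adding the edge $s\to t$ keeps an orientation bipolar.

For a connected loopless graph $G$ with adjacent poles, the number of bipolar orientations is Crapo's invariant $\beta(G)$, whichever edge joins the poles~\cite{gz}. Put $\beta(G)=0$ for disconnected $G$. We use the following standard facts~\cite{crapo,fmr}.
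\begin{itemize}
\item Merging parallel edges does not change $\beta$, and $\beta(K_2)=1$.
\item If $G$ has at least three vertices and is not 2-connected, then $\beta(G)=0$.
\item If $G$ is simple and 2-connected, then $\beta(G)=\beta(G-e)+\beta(G/e)$ for every edge $e$.
\end{itemize}
We merge parallel edges after every contraction. Then $\beta(G)\le\beta(G-e)+\beta(G/e)$ for all simple $G$ with $n\ge3$. Apply this in turn to the edges $e_1,\dots,e_d$ at a vertex, until the vertex has degree~1 and $\beta$ vanishes. The result is
\begin{equation}\label{eq:beta}
\beta(G)\le\sum_{i=1}^{d-1}\beta(G_i),\qquad G_i=(G-e_1-\dots-e_{i-1})/e_i .
\end{equation}
Here $G_i$ has $n-1$ vertices and at most $m-i$ edges.

\begin{theorem}\label{thm:bip}
A planar map $M$ with $n\ge2$ satisfies $\beta(M)\le(11/3)^n(5/6)^{3n-m}$. Hence it has at most $(11/3)^n<3.67^n$ bipolar orientations.
\end{theorem}

\begin{proof}
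We use induction on $n$. The case $n=2$ is clear, and for $n\ge3$ we may assume that $M$ is 2-connected. Let $A$ be the claimed bound for $\beta(M)$. By induction, a term of~\eqref{eq:beta} with at most $m-j$ edges is at most $\frac3{11}(\frac56)^{j-3}A$. If some vertex has degree at most~4, we are done, because $(\frac65)^2+\frac65+1<\frac{11}3$.

Otherwise we use Euler's formula in Lebesgue's form~\cite{lebesgue},
\[
\sum_{v\in V}\Big(1-\frac{d(v)}2+\sum_{F\ni v}\frac1{d(F)}\Big)=2 ,
\]
where $F$ runs over the faces at $v$. A summand is not positive if $d(v)\ge6$, or if $d(v)=5$ and at most three faces at $v$ are triangles. So some vertex $v$ of degree~5 lies on at least four triangular faces, and its neighbors are joined by a path $u_1u_2u_3u_4u_5$.

Apply~\eqref{eq:beta} with the edge order $vu_3,vu_2,vu_4,vu_1,vu_5$. The contractions create at least two pairs of parallel edges in $G_1$ and at least one pair in each of $G_2$ and $G_3$. Thus $G_1,G_2,G_3,G_4$ have at most $m-3$, $m-3$, $m-4$, $m-4$ edges. Since $1+1+\frac56+\frac56=\frac{11}3$, we get $\beta(M)\le A$.
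\end{proof}

A \emph{2-orientation} of a quadrangulation $Q$ has out-degree 0 at two given opposite outer vertices $s,t$ and out-degree 2 elsewhere. In each face of $Q$ join the two vertices that lie in the color class of $s$ and $t$. This gives a loopless plane graph with $n-2$ edges on that color class. Its bipolar orientations with poles $s,t$ are in bijection with the 2-orientations of $Q$, see~\cite{fmr}.

\begin{theorem}
Let $\phi=(1+\sqrt5)/2$. A planar map with $n\ge2$ satisfies $\beta(M)\le\phi^m$. Hence a quadrangulation with $n$ vertices has at most $\phi^{n-2}<1.62^n$ 2-orientations.
\end{theorem}

\begin{proof}
We use induction on $m$, and may again assume that $M$ is 2-connected. If an edge $e$ lies on a triangle, then $M-e$ and $M/e$ have at most $m-1$ and $m-2$ edges. If there is no triangle, then $m\le2n-4$, so we can apply~\eqref{eq:beta} at a vertex of degree at most~3. In both cases $\beta(M)\le\phi^{m-1}+\phi^{m-2}=\phi^m$.
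\end{proof}

\section{Conclusions}\label{sec:end}

The general bounds of Felsner and Zickfeld follow, with better constants, from one induction and one explicit count. By Theorem~\ref{thm:main} and Proposition~\ref{prop:forests}, the exponential growth rate of the maximum number of $\alpha$-orientations lies between $3$ and $10/3$. We have not determined it. If a map can be dismantled by deleting vertices of degree at most~3, the argument of Proposition~\ref{prop:upper} gives $r(M)\le3^n$, and double wheels have the same growth rate. Does $r(M)\le3^n$ hold for every planar map?

\end{document}
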